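\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\begin{center}
{\bf STOCHASTIC EXCLUSION PROCESS WITH DEFECTS:\\[1mm]
THE STATIONARY STATE AT THE JAMMING TRANSITION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We consider the totally asymmetric exclusion process on a ring of $L$ sites with stochastic hopping in the bulk and $k\ge1$ slow bonds, under sublattice-parallel or random-sequential dynamics. We determine its stationary state in the critical window of the jamming transition. Up to an error $L^{1/3+\epsilon}$, the integrated density is a Brownian bridge plus $k$ jams whose masses have an explicit truncated Gaussian law. The current has an explicit finite-size scaling function. For one defect this is the continuum limit of the solution that Sch\"utz and Hinrichsen--Sandow found for a deterministic bulk. Bulk noise changes only its constants.

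\medskip
\noindent{\bf Key words:} asymmetric exclusion process, slow bond, finite-size scaling

\noindent{\bf PACS numbers:} 02.50.Ey, 05.60.+w, 05.70.Ln

\section{Introduction}

A single slow bond can change the macroscopic state of the asymmetric simple exclusion process (ASEP) on a ring. Below a critical density $\rho_c$ the particles flow freely, while above it a finite fraction of them queue in front of the bond. Janowsky and Lebowitz \cite{JL} introduced this model, and finding its stationary state is a well-known open problem \cite{Mallick}.

Exact solutions exist if the bulk is deterministic and only the defect is random. Sch\"utz \cite{S93} solved this case for sublattice-parallel updates. Hinrichsen and Sandow \cite{HS} wrote the solution as a two-dimensional matrix product and extended it to other update sequences. Its correlations were analysed in \cite{S20}, and fully parallel updates were treated in \cite{SLM}. Ref.~\cite{HS} ends by asking for the extension to stochastic bulk hopping, in particular to random-sequential dynamics.

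For a stochastic bulk there are series expansions \cite{JL,Szavits}, simulations \cite{HTN} and mean-field treatments of competing bottlenecks \cite{SB}. The rigorous results closest to ours concern the infinite line. Basu, Sidoravicius and Sly \cite{BSS} proved that every slow bond reduces the maximal current. Basu, Sarkar and Sly \cite{BSaS} constructed invariant measures and showed that they approach product measures far from the defect. We know of no earlier determination of the stationary law on the ring at the transition.

In this paper we find that law, to leading order in the fluctuations, for $\rho-\rho_c=O(L^{-1/2})$ and any fixed number of equal defects. The mechanism is a separation of scales. During one revolution a defect produces fluctuations of order $L^{1/2}$, whereas the bulk distorts them only by $L^{1/3}$. The bulk therefore acts as a delay line, as it does exactly in \cite{S93,HS}. The model with exact delay lines is a product-form queueing network \cite{BCMP}, and truncated Gaussian laws for such networks are known \cite{Critical}. What is new here is the proof that this law governs the ASEP with a stochastic bulk, for which no product form is available.

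Sect.~2 defines the model and states the result, and Sect.~3 recasts the dynamics as a last-passage problem. Sect.~4 takes the continuum limit of the deterministic solution. Sect.~5 estimates the effects of the bulk and of the defects, and Sect.~6 completes the proof. Physical consequences are given in Sect.~7. Sect.~8 concludes and settles a question about the algebra proposed in \cite{HS}.

\section{The model}

There are $M=\rho L$ particles on a ring of $L$ sites, with occupation numbers $\tau_x\in\{0,1\}$. Bond $x$ leads from site $x$ to site $x+1$. The defects are the bonds $0=x_0<x_1<\dots<x_k=L$, where bond $L$ is bond $0$, and we put $L_i=x_{i+1}-x_i$. We treat two dynamics.

In {\em random-sequential dynamics} a particle hops to an empty right neighbour at rate $1$ in the bulk and at rate $q\in(0,1)$ at a defect. We set $\mu=\sigma=1$.

In {\em sublattice-parallel dynamics} $L$ is even. Odd bonds are updated at half-integer times and even bonds at integer times. An allowed hop succeeds with probability $p$ in the bulk and $q$ at a defect, where $0<q<p<1$. We observe the system at integer times and set $\mu=1/p-1/2$, $\sigma=\sqrt{1-p}/p$.

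A defect enters the result through two numbers. Take the infinite line with one defect, with all sites to its left filled and all sites to its right empty. If $T_n$ is the time at which the $n$-th particle passes the defect, put
\begin{equation}
\frac1J=\lim_{n\to\infty}\frac{\E T_n}{n},\qquad
\Delta=J^3\lim_{n\to\infty}\frac{\Var T_n}{n}.
\end{equation}
The first limit exists by superadditivity, and the second by Lemma~3 below. We assume that the defect limits the current:
\begin{equation}\label{pin}
J<J_0:=\frac1{2(\mu+\sigma)} .
\end{equation}
For random-sequential dynamics this holds for {\em every} $q<1$ \cite[Theorem 2]{BSS}. For sublattice-parallel dynamics it holds at least when $q<p/(1+2\sqrt{1-p})$, as we note in Sect.~3. Define $\rho_c\in(0,1/2)$, the wave velocity $v$ and a constant $\chi$ by
\begin{equation}\label{const}
\rho_c(1-\rho_c)=\mu J-(\mu^2-\sigma^2)J^2,\qquad
v=\frac{1-2\rho_c}{\mu-2(\mu^2-\sigma^2)J},\qquad \chi=\frac\Delta v .
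\end{equation}
The first equation is the current--density relation of the ring without defects. The distance from the transition is measured by
\[
m=M-\rho_cL,\qquad d=m/L,\qquad b=m/\sqrt{\chi L}.
\]

Let $\mathcal Q$ be the following law of a pair $(X,Y)$. The vector $X\in[0,\infty)^k$ has density proportional to
\begin{equation}\label{Q}
\exp\Big[-\frac{(m-X_1-\dots-X_k)^2}{2\chi L}\Big].
\end{equation}
Given $X$, the function $Y$ is a Brownian bridge on $[0,L]$ from $0$ to $m-\sum_iX_i$, with variance $\chi$ per unit length. Finally put
\begin{equation}
\Psi_k(b)=\frac{\int_0^\infty s^{k}e^{-(s-b)^2/2}\,ds}{\int_0^\infty s^{k-1}e^{-(s-b)^2/2}\,ds}-b .
\end{equation}

\begin{theorem}
Assume \eqref{pin}. Then $0<\Delta<\infty$. Fix $k\ge1$ and $\delta,b_0,\epsilon>0$. The following statements hold as $L\to\infty$, uniformly for $|b|\le b_0$ and $\min_iL_i\ge\delta L$.

{\rm(A)} The stationary state can be coupled to $(X,Y)\sim\mathcal Q$ so that, with probability $1-O(L^{-\eta})$ for some $\eta>0$, for all $0\le x\le L$,
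\begin{equation}\label{main}
\sum_{j=1}^x\tau_j=\rho_cx+Y(x)+\sum_{i=1}^k\big[X_i-(1-2\rho_c)(x_i-x)_+\big]_++O(L^{1/3+\epsilon}).
\end{equation}

{\rm(B)} The stationary current is
\begin{equation}\label{current}
J_L=J-v\sqrt{\chi/L}\;\Psi_k(b)+O(L^{-2/3+\epsilon}).
\end{equation}
\end{theorem}

Thus defect $i$ has a jam of density $1-\rho_c$ in front of it, with excess mass $X_i$. Particle--hole symmetry gives the same result at the transition $\rho=1-\rho_c$.

\section{Reformulation as a last-passage problem}

Extend the ring periodically to $\mathbb Z$ and number the particles from right to left. Let $Q_t(x)$ be the number of the last particle that has passed bond $x$ by time $t$, with $Q_0(0)=-2L$. Then $Q_t(x-1)-Q_t(x)=\tau_x(t)$. The time $G(x,n)$ at which particle $n$ passes bond $x$ obeys the standard recursion
\begin{equation}\label{rec}
G(x,n)=\max\{G(x-1,n),\,G(x+1,n-1)\}+\omega(x,n),\qquad n>Q_0(x).
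\end{equation}
For $n\le Q_0(x)$ we put $G=0$, except that $G=1/2$ at odd $x$ for parallel dynamics.

Everything lives on the cylinder $(x,n)\equiv(x+L,n-M)$, on which the weights $\omega$ are independent. They are exponential for random-sequential dynamics. For parallel dynamics they equal $1/2$ plus the geometric number of failed attempts. In the bulk they have mean $\mu$ and standard deviation $\sigma$. On the {\em lines} $x=x_i$ they are stochastically larger.

A {\em path} has steps $(1,0)$ and $(-1,1)$. Its weight is the sum of $\omega$ over its vertices other than the first. A path with displacement $(x,n)$ has $y=x+2n$ steps. The path that zigzags along a line gives $1/J\ge\mu+1/q-1/2$ for parallel dynamics, which is the sufficient condition for \eqref{pin} stated above.

Define two functions on the cylinder,
\begin{equation}
\theta(x,n)=(n+\rho x)/J,\qquad U=J\,(G-\theta).
\end{equation}
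We call $\theta$ the {\em time} of a vertex. Each step advances it by $\rho/J$ or $(1-\rho)/J$. The {\em score} of a path is $J$ times its weight minus $J$ times its duration, so each step scores at least $-1$.

The initial vertices $(x,Q_0(x))$ have $-3L\le J\theta\le-L$. In the region $\theta\ge0$, Eq.~\eqref{rec} therefore shows that the increment of $U$ along a path is at least its score. Equality holds along the {\em geodesic} of a vertex, which is found by tracing back the maximum in \eqref{rec}.

A {\em leg} is a path with no interior vertex on a line. A leg between line vertices is a {\em loop} if its displacement $x$ is zero and a {\em crossing} otherwise. A {\em stay} is a sequence of loops, possibly empty. A crossing lasts at least $c_1L$ for some constant $c_1>0$.

Throughout we put
\[
\eta=\min\{\epsilon/6,\,1/30\},\qquad \cE=L^{1/3+3\eta},
\]
and consider only vertices with $|\theta|\le3L^2$. The word {\em typically} means: outside an event of probability $O(L^{-10})$. For example, typically all weights are at most $L^\eta$. Positive constants $c,C$ do not depend on $L$.

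\section{The deterministic solution and its continuum limit}

Consider first $k$ queues on a ring, joined by conveyors with $N_i$ cells. Each cell holds at most one particle. In one step all cell contents advance, and the last cell of each conveyor empties into the next queue. Each queue then tosses a coin with success probability $q$. On success it places one particle, if it has any, in the first cell of the following conveyor.

If $n_i$ are the queue lengths, the stationary weights at fixed particle number are
\begin{equation}\label{prod}
\prod_i\big[(1-q)/q\big]^{n_i}.
\end{equation}
Indeed, a step is a cyclic shift of all cells, followed by a resampling of each pair (first cell, queue) at fixed sum $j$. For $j\ge1$ the outcomes $(0,j)$ and $(1,j-1)$ have probabilities $1-q$ and $q$. Both operations preserve \eqref{prod}. For $k=1$ the sum of these weights is $\sum_j\binom N{M-j}(1-q)^jq^{-j}$, which is the matrix-product normalization of \cite{HS} up to a factor $2$.

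We need a continuum version in which conveyor $i$ has transit time $\ell_i=L_i/v$. Indices are taken modulo $k$.

\begin{lemma}
There are independent two-sided Brownian motions $B_i$, of variance $\Delta$ per unit time, and continuous processes $H_i$ with $H_0(0)=0$, such that:
\begin{itemize}
\item[\rm(a)] $X_{i+1}(t):=H_{i+1}(t)-H_i(t-\ell_i)+dL_i\ge0$.
\item[\rm(b)] $H_i-B_i$ is nondecreasing, and it is constant on intervals where $X_i>0$.
\item[\rm(c)] For each $t$ the pair $(X(t),Y)$ has law $\mathcal Q$. Here $Y(0)=0$ and
\[
Y(x)-Y(x_i)=H_i\big(t-(x-x_i)/v\big)-H_i(t),\qquad x_i\le x\le x_{i+1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Keep $L$ fixed. Take the stationary network above with coin probability $1/2$, time step $1/\nu$ and $N_i=\lfloor\nu\ell_i\rfloor$. Put $N=\sum N_i$ and $a=2\sqrt{\Delta/\nu}$, and use $\lfloor N/2+m/a\rfloor$ particles. Define
\[
X_i^\nu=an_i,\qquad B_i^\nu(t)=a\big[\tfrac{\nu t}2-S_i(t)\big],\qquad H_i^\nu(t)=a\big[\tfrac{\nu t}2-D_i(t)\big],
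\]
where $S_i$ and $D_i$ count the successes and departures at queue $i$ from time $0$. The difference $H_i^\nu-B_i^\nu$ counts unused successes, which occur only at an empty queue. By particle conservation, $X^\nu_{i+1}(t)-H^\nu_{i+1}(t)+H^\nu_i(t-N_i/\nu)$ is constant in time.

By \eqref{prod} all configurations are equally likely. The queue lengths thus have probabilities proportional to a binomial coefficient, and given them, the occupied cells form a uniform subset. Since $a^2N/4\to\chi L$, the local limit theorem and the invariance principle for bridges give (c) as $\nu\to\infty$. Together with stationarity this also gives tightness of $H^\nu$ on compact intervals.

Take a subsequential limit of $(B^\nu,H^\nu,X^\nu)$. Property (b) survives uniform convergence. The quantities $X_{i+1}(t)-H_{i+1}(t)+H_i(t-\ell_i)$ are constant in time, and by (c) their sum is $m=\sum dL_i$. Adding suitable constants to the $H_i$ therefore gives (a).
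\end{proof}

By (c) the mean drift is
\begin{equation}\label{drift}
\E H_0(t)=\lambda t,\qquad \lambda=\frac vL\Big(\E\sum_iX_i-m\Big)=v\sqrt{\chi/L}\;\Psi_k(b).
\end{equation}
Under $\mathcal Q$ the endpoint $Y(L)$ has Gaussian tails on the scale $\sqrt L$. Gaussian estimates and a union bound then show that typically, for $F=B_i$ or $F=H_i$ and $|s|,|t|\le4L^2$,
\begin{gather}
|F(t)-F(s)|\le L^\eta\big(1+|t-s|^{1/2}+L^{-1/2}|t-s|\big)\le L^{-1/3}|t-s|+\cE,\label{mod}\\
X_i(t)+|H_i(t)-H_j(t)|\le L^{1/2+\eta}.\label{size}
\end{gather}

\section{Bulk and defects on large scales}

\subsection{The bulk as a delay line}

Let $T(x,y)$ be the largest weight of a $y$-step path with horizontal displacement $x$, in the plane without defects. Its limit shape is $g(x,y)=\mu y+\sigma\sqrt{y^2-x^2}$ \cite{Joh}. We use the following known estimate. For each $\psi>0$ there are $c,C$ such that
\begin{equation}\label{kpz}
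\mathbb P\big(|T(x,y)-g(x,y)|\ge uy^{1/3}\big)\le Ce^{-cu}
\quad\text{if } |x|\le(1-\psi)y,\ \ 0\le u\le y^{1/3}.
\end{equation}
For exponential weights see \cite[Theorem 13.2]{BSS}. For geometric weights the lower tail is in \cite{BDMMZ} and the upper tail in \cite{Joh,CLW}. Uniformity of the upper tail in the direction also follows from Rains's identity \cite{Rains}, which gives $\E e^{z(T-g)}\le e^{Cyz^3}$ for small $z>0$.

The score corresponding to the weight $g$ is
\[
\phi(x,y)=J\sigma\sqrt{y^2-x^2}-\alpha y+(\tfrac12-\rho)x,\qquad \alpha=\tfrac12-J\mu .
\]
By \eqref{pin} we have $\alpha>J\sigma$, and by \eqref{const} we have $\alpha^2-J^2\sigma^2=(\frac12-\rho_c)^2$. So $\phi$ is largest at $y_*=\alpha|x|/(\frac12-\rho_c)>|x|$, where it equals
\begin{equation}
f(x)=\begin{cases}-dx,&x\ge0,\\ -(1-\rho_c-\rho)|x|,&x\le0.\end{cases}
\end{equation}
Homogeneity and strict concavity give $\phi\le f(x)-c(y-y_*)^2/y$. Put
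\[
t_*(x)=\big[y_*/2-(\tfrac12-\rho_c)x\big]/J .
\]
By \eqref{const}, $t_*(x)=x/v$ for $x\ge0$. The duration $t$ of a path satisfies
\begin{equation}\label{dur}
J\,(t-t_*(x))=(y-y_*)/2+dx .
\end{equation}

\begin{lemma}
Typically the following holds for all $|x|\le L$.
\begin{itemize}
\item[\rm(i)] A leg with displacement $x$ and duration $t$ scores at most
\[
f(x)-L^{-1/3}|t-t_*(x)|+\cE .
\]
If $t\ge CL$, it scores at most $-ct$.
\item[\rm(ii)] Let two vertices have displacement $x$ and time difference $t$, with $|t-t_*(x)|\le1/J$. If $t\ge t_*(x)$ or $|x|\ge\delta L$, they are joined by a path of score at least $f(x)-\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The interior of a leg lies between two neighbouring lines, where the weights are independent bulk weights. For $y\ge L^\eta$ apply \eqref{kpz} with $u=L^{\eta/3}$ and a union bound. Legs with $y<L^\eta$ have weight at most $L^{2\eta}$. This bounds the score by
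\begin{equation}\label{par}
f(x)-c(y-y_*)^2/y+C(L^\eta y^{1/3}+L^{2\eta}).
\end{equation}
For $|x|>(1-\psi)y$ we first use $T(x,y)\le T(x,y')$, where $y'=|x|/(1-\psi)+O(1)$. Since $\phi(x,|x|)\le f(x)-c|x|$, the bound \eqref{par} persists if $\psi$ is small enough.

Now $y\le CL+|y-y_*|$, and $dx=O(\sqrt L)$ in \eqref{dur}. Both claims follow from \eqref{par}, because $w^2/L\ge2KL^{-1/3}w-K^2L^{1/3}$ for all $w$ and $K$.

(ii) By \eqref{dur} we have $y\ge|x|$, so a path exists. If $|x|\le L^{1/3}$, every path scores at least $-CL^{1/3}$, which suffices. Otherwise $y-y_*=O(1+|x|/\sqrt L)$, and hence $\phi=f(x)-O(1)$. Cut the straight segment between the vertices into boundedly many pieces of fewer than $L/2$ steps. The weights available to one piece are independent and dominate bulk weights. Apply \eqref{kpz} to each piece with $u=L^\eta$.
\end{proof}

\subsection{A defect as a Brownian motion}

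Pinning of optimal paths to a slow bond, and their decomposition into independent blocks, go back to \cite{BSS,BSaS}. We need a quantitative form that covers both dynamics.

\begin{lemma}
The limit $\Delta$ exists and is finite and positive. The weights can be coupled to the Brownian motions $B_i$ so that typically the best stay on line $i$ between any two of its vertices, at times $s\le t$, has score
\begin{equation}\label{stay}
B_i(t)-B_i(s)+O\big(\cE\,(1+(t-s)/L)\big).
\end{equation}
\end{lemma}

\begin{proof}
In the plane with a single line $x=0$, let $D(n,n')$ be the best score from $(0,n)$ to $(0,n')$. It is superadditive, and its values on non-overlapping intervals are independent. Up to a constant and a single weight, $D(1,n)$ equals $JT_n-n$. In particular $\E D(0,n)=o(n)$. Put $\kappa=(1-J/J_0)/2>0$.

{\em Loops are short.} We have $\phi(0,2n)=-2\kappa n$. By \eqref{kpz}, the best loop of length $n$ from a given vertex scores less than $-\kappa n$, except with probability $Ce^{-cn^{1/3}}$. Choose $n_0$ with $\E D(0,n_0)>-\kappa n_0/2$, and concatenate optimal paths of length $n_0$. By Cram\'er's bound this gives a stay of length $n$ and score above $-\kappa n$, except with probability $Ce^{-cn}$. So the probability that some optimal path within a range of $N$ line vertices contains a loop of length at least $n$ is at most $CNe^{-cn^{1/3}}$. The same holds for optimal stays on the cylinder.

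To force a path through a given line vertex, replace the loop that skips it by the zigzag along the line. This costs at most $J$ times the weight of that loop. The weights have exponential tails, so for every $r$ and $0\le n\le N$, $N\ge2$,
\begin{equation}\label{add}
\|D(0,N)-D(0,n)-D(n,N)\|_r\le C_r\log^4N .
\end{equation}

{\em Moments.} Let $e_j$ and $s_j$ be the mean and standard deviation of $D(0,2^j)$. By \eqref{add}, both $e_{j+1}-2e_j$ and $s_{j+1}-\sqrt2s_j$ are $O(j^4)$. Since $2^{-j}e_j\to0$, summation gives
\begin{equation}\label{mom}
e_j=O(j^4),\qquad s_j=s_*2^{j/2}+O(j^4)
\end{equation}
for some $s_*\ge0$. Repeated bisection writes $D(0,2^j)$ as a sum over levels $i\le j$. Level $i$ consists of $2^{j-i}$ independent terms of $r$-norm $O(1+i^4)$. The Marcinkiewicz--Zygmund inequality, applied to each centred level, gives $\|D(0,2^j)\|_r\le C_r2^{j/2}$. Using the binary expansion of $n$ and \eqref{add}, we obtain
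\[
\|D(0,n)\|_r\le C_r\sqrt n,\qquad \Var D(0,n)/n\to s_*^2 .
\]
Hence $\Delta=Js_*^2$ exists.

{\em Positivity.} We use a projection argument in the spirit of \cite{NP}. Let $\omega_j=\omega(0,j)$, and let $\pi_j$ be the probability that $(0,j)$ lies on an optimal path for $D=D(0,n)$. Setting all $\omega_j$ to zero lowers $\E D$ to at most $-2\kappa n$. By Cauchy--Schwarz it lowers $\E D$ by at most $C\sum\pi_j^{1/2}$. Thus $\sum\pi_j^{1/2}\ge cn$ for large $n$, and $\sum\pi_j^2\ge c^4n$ by Jensen's inequality.

Given the other weights, $D=\mathrm{const}+J(\omega_j-z)_+$ for some $z$ in the support of $\omega_j$. The vertex lies on an optimal path exactly when $\omega_j\ge z$. The lack of memory of $\omega_j$ then gives $\operatorname{Cov}(D,\omega_j)\ge J\pi_j\Var\omega_j$. By Bessel's inequality, $\Var D\ge J^2\Var\omega_1\sum\pi_j^2\ge c'n$.

{\em Coupling.} Cut each line of the cylinder into blocks of length $\Lambda=2^j\in[L^{2/3},2L^{2/3})$. Paths across a block remain within distance $\Lambda$ of their line. They are therefore stays, and the best scores of all the blocks are independent copies of $D(0,\Lambda)$.

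We use Sakhanenko's theorem \cite{Sak}. For $r>2$, independent centred variables $\xi_i$ can be coupled to independent centred Gaussians of the same variances, so that the partial sums differ anywhere by more than $z$ with probability at most $C_rz^{-r}\sum\E|\xi_i|^r$. Apply it to the centred blocks of each line, with $z=L^{1/3+\eta}$ and $r$ large.

Rescale the Gaussians to variance $s_*^2\Lambda=\Delta\Lambda/J$ and complete them to Brownian motions $B_i$. By \eqref{mom}, centring and rescaling typically change each block by at most $L^\eta$. Optimal stays typically have no loop longer than $L^\eta$, so forcing one through a block boundary costs $O(L^{2\eta})$. The incomplete blocks at the two ends typically contribute $O(L^{1/3+\eta})$, by the moment bound and \eqref{mod}. A stay meets $O(1+(t-s)L^{-2/3})$ blocks, and \eqref{stay} follows.
\end{proof}

\section{The stationary state}

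Start the ASEP in its stationary state, independently of the weights. Couple the weights to $B$ as in Lemma~3, and sample $H$ from its conditional law given $B$. We work on the event where all the typical statements above hold. For a vertex $w$ on line $i$ we write $H(w)=H_i(\theta(w))$.

\subsection{Comparison of the two systems}

First, every path of duration $t$ between line vertices $u$ and $w$ satisfies
\begin{equation}\label{up}
\text{score}\le H(w)-H(u)+C\cE(1+t/L).
\end{equation}
The path has $O(1+t/L)$ stays and crossings, so it is enough to check each of them. For a stay use \eqref{stay} and Lemma~1(b). A crossing from line $i$ at time $s$ to line $i+1$ at time $s'$ scores at most
\begin{align*}
-dL_i-L^{-1/3}|s'-\ell_i-s|+\cE
&\le H_i(s'-\ell_i)-H_i(s)-dL_i+2\cE\\
&\le H_{i+1}(s')-H_i(s)+2\cE ,
\end{align*}
by Lemma~2(i), \eqref{mod} and Lemma~1(a). For a crossing to the left we have $f(-L_i)\le-cL$, and the bound follows from \eqref{mod} and \eqref{size}.

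For the opposite direction, define an {\em itinerary} as a sequence of waits and jumps in continuous time. A wait on line $i$ has as its value the increment of $B_i$, and may have zero length. A jump from line $i$ to line $i+1$ takes time $\ell_i$ and has value $-dL_i$. By Lemma~1, the value of an itinerary is at most the increment of $H$.

Equality holds along the {\em backward itinerary} of any point. Going back in time, this itinerary waits on the current line $i$ until $X_i=0$, jumps to line $i-1$, and repeats. Every part of it is therefore optimal between its endpoints.

Round the times of an itinerary down to vertices, and use Lemma~2(ii) and \eqref{stay}. This shows that each itinerary of duration $t$ is followed by a path with
\begin{equation}\label{low}
\text{score}\ge\text{value}-C\cE(1+t/L).
\end{equation}

Next, there is a constant $C_0$ such that in the region $\theta\ge0$ a geodesic meets a line in every time interval of length $C_0L$. Indeed, a leg of duration $t\ge CL$ scores at most $-ct$. A competitor can reach a line in at most $L$ steps to the right, stay there, and reach the endpoint in at most $L$ further steps to the right. By \eqref{stay} and \eqref{mod} it scores at least $-2L-o(t)$, which is more if $t/L$ is large.

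For $0\le\theta\le CL$ we have $|U|+|H|=O(L^{1+\eta})$, because all weights are at most $L^\eta$. Apply \eqref{up} to the geodesic of a line vertex $w$, and \eqref{low} to its backward itinerary, starting each at a time of order $L$. This gives
\begin{equation}\label{crude}
U(w)=H(w)+O\big(L^{1+\eta}+\cE\,\theta(w)/L\big),\qquad \theta(w)\ge0.
\end{equation}

\subsection{The current}

Take $t=L^2$ and $n=Q_t(0)$, so that $G(0,n)\le t<G(0,n+1)$. By \eqref{crude}, \eqref{mod} and the monotonicity of $G$ in $n$, we have $n/J=t+O(L^{3/2+\eta})$. Using \eqref{mod} once more to replace $H_0(n/J)$ by $H_0(t)$, we find
\[
Q_t(0)-Q_0(0)=Jt-H_0(t)+O(L\cE).
\]
Both sides have second moments $O(L^4)$, so the exceptional event is negligible when we take expectations. The left side has mean $J_Lt$. By \eqref{drift}, $J_L=J-\lambda+O(\cE/L)$, which proves (B).

\subsection{Loss of memory}

Eq.~\eqref{crude} is too rough for (A). We sharpen it by waiting until defect $0$ is so slow that all geodesics pass through it.

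Fix $R=2C_0+3/v+1$ and a large constant $\Theta$. Let $o$ be a vertex of line $0$ at time $t_o\ge RL$. Let $A_o$ be the event that, for all $|t-t_o|\le RL$,
\[
\big|B_0(t)-B_0(t_o)-\Theta(t-t_o)/\sqrt L\big|\le\sqrt L,\qquad
|B_i(t)-B_i(t_o)|\le\sqrt L\quad(i\ne0).
\]
By Brownian scaling, $A_o$ has a positive probability that does not depend on $L$. These events are independent for disjoint time intervals. So typically one of them occurs with its interval inside $[0,L^{1+\eta}]$, and we fix the first such $o$.

\begin{lemma}
If $\Theta$ is large enough, every geodesic that traverses $[t_o-RL,t_o+RL]$ either visits $o$ or passes time $t_o$ in a loop on line $0$. Every backward itinerary that traverses this interval passes through $o$.
\end{lemma}

\begin{proof}
Consider a piece of the geodesic inside the interval. Suppose it joins two line vertices, lasts $t\ge c_1L$, and has no interior vertex on line $0$. It contains at most $t/(c_1L)$ crossings, each scoring at most $|m|+\cE$. Each of its stays scores at most $3\sqrt L$. Its total score is therefore at most $C_2t/\sqrt L$, with $C_2$ independent of $\Theta$.

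There are two cases in which a competitor does better once $\Theta$ is large.
\begin{itemize}
\item If both ends lie on line $0$, the best stay between them scores at least $\Theta t/\sqrt L-3\sqrt L$.
\item If $t\ge3L/v$, take the itinerary that jumps forward until it reaches line $0$, waits there, and then jumps forward to the endpoint. It waits for at least $t/3$, so its value is at least $\Theta t/(3\sqrt L)-2\sqrt L-2|m|$. By \eqref{low} a path follows it with a loss $o(\sqrt L)$.
\end{itemize}
So neither case can occur.

By the choice of $R$, each half of the interval contains two line vertices of the geodesic that are at least $3L/v$ apart. The second case shows that the geodesic visits line $0$ in each half. The first case shows that there is no crossing between its last visit before $t_o$ and its first visit after $t_o$.

The same argument applies to a backward itinerary, with values in place of scores, after decreasing $c_1$ so that $\ell_i\ge c_1L$.
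\end{proof}

Let $w$ be a line vertex with $L^{1+\eta}\le\theta(w)\le2L^{1+2\eta}$. Its backward itinerary passes through $o$, so \eqref{low} gives
\[
U(w)-U(o)\ge H(w)-H(o)-CL^{2\eta}\cE .
\]
If the geodesic of $w$ skips $o$ by a loop, replace that loop by the two best stays through $o$. By \eqref{stay} this costs $O(\cE)$. Then \eqref{up} gives the matching upper bound. Hence
\begin{equation}\label{lines}
U(w)=\Gamma+H(w)+O(L^{2\eta}\cE),\qquad \Gamma=U(o)-H(o).
\end{equation}
By \eqref{crude}, $\Gamma=O(L^{1+\eta})$.

\subsection{The density profile}

For $x_i\le x\le x_{i+1}$ define
\begin{equation}\label{calH}
\cH(x,t)=\max_{j\in\{i,i+1\}}\big\{H_j\big(t-t_*(x-x_j)\big)+f(x-x_j)\big\}.
\end{equation}
By Lemma~1(a) and \eqref{size}, $\cH(x_i,t)=H_i(t)$. For every vertex with $2L^{1+\eta}\le\theta\le2L^{1+2\eta}$ we have
\begin{equation}\label{all}
U(x,n)=\Gamma+\cH(x,\theta)+O(L^{2\eta}\cE).
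\end{equation}
The lower bound follows from \eqref{lines} and Lemma~2(ii). For the upper bound, the last leg of the geodesic starts on line $i$ or $i+1$, at most $C_0L$ earlier. Apply \eqref{lines} at that vertex, and then Lemma~2(i) and \eqref{mod}.

The shift $\Gamma$ is correlated with $H$, and we remove it by observing at a random time. Put $K=\lfloor L^{1+2\eta}\rfloor$. Let $T$ be uniform on $\{0,\dots,K-1\}$ and independent of everything so far. Define
\[
S=T-\lfloor\Gamma/J\rfloor \pmod K ,
\]
with $\Gamma=0$ on the exceptional event. Conditionally on all variables other than $T$, the time $S$ is again uniform. So the configuration at time $T$ is stationary, and the pair $(X,Y)$ of Lemma~1(c) at time $S$ has exactly the law $\mathcal Q$. With probability $1-O(L^{-\eta})$ no reduction modulo $K$ takes place and $S\ge3L^{1+\eta}$.

Now insert \eqref{all} into $G(x,n)\le T<G(x,n+1)$, where $n=Q_T(x)$. In the relevant range $\cH=O(L^{1/2+3\eta})$, so $\theta(x,n)=S+O(L^{1/2+3\eta})$. By \eqref{mod}, replacing $\theta$ by $S$ changes $\cH$ by $O(\cE)$. Thus $Q_T(x)=JS-\rho x-\cH(x,S)+O(L^{2\eta}\cE)$, and
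\begin{equation}\label{count}
\sum_{j=1}^x\tau_j=Q_T(0)-Q_T(x)=\rho x+\cH(x,S)-H_0(S)+O(L^{2\eta}\cE).
\end{equation}

It remains to evaluate the two terms of \eqref{calH}. By Lemma~1(a) and (c),
\[
\rho x_i+H_i(S)-H_0(S)=\rho_cx_i+Y(x_i)+X_1+\dots+X_i .
\]
The term $j=i$ therefore turns \eqref{count} into $\rho_cx+Y(x)+X_1+\dots+X_i$. With $z=x_{i+1}-x$, the term $j=i+1$ exceeds this by
\[
X_{i+1}-(1-2\rho_c)z+O(L^{-1/3}z+\cE).
\]
For $z\le L^{2/3}$ the error is $O(\cE)$. For larger $z$ the excess is negative by \eqref{size}, with or without the error. Since $L^{2\eta}\cE\le L^{1/3+\epsilon}$, this proves \eqref{main}. \hfill$\square$

\section{Some physical quantities}

\subsection{One defect}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The jam has length $X_1/(1-2\rho_c)$. The scaled mass $X_1/\sqrt{\chi L}$ has density $\varphi(s-b)/\Phi(b)$ for $s\ge0$, and is half-normal at $b=0$. The current is
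\begin{equation}\label{one}
J_L=J-v\sqrt{\frac\chi L}\;\frac{\varphi(b)}{\Phi(b)}+O(L^{-2/3+\epsilon}).
\end{equation}
For the Janowsky--Lebowitz model, with any $q<1$, the constants are related by $J=\rho_c(1-\rho_c)$ and $v=1-2\rho_c$.

Outside the jam the state is not Gaussian. The profile $Y$ is a Brownian motion conditioned on $Y(L)\le m$. Its variance $\chi=\Delta/v$ is set by the current fluctuations of the defect. At $b=0$ it has covariance
\[
\chi\min(x,x')-\frac{2\chi}{\pi L}\,xx' .
\]
The limiting density field thus has a negative correlation $-2\chi/(\pi L)$ at all macroscopic distances.

The deterministic model provides a check. For $p=1$ one has $J=q$, $\rho_c=q/2$, $v=2$ and $\Delta=q(1-q)$. With $N=L/2$, the normalization of \cite{HS} gives the exact current
\[
q\,\frac{\mathbb P\big(\mathrm{Bin}(N-1,q)\le M-1\big)}{\mathbb P\big(\mathrm{Bin}(N,q)\le M\big)}
= q-\sqrt{\frac{q(1-q)}N}\;\frac{\varphi(b)}{\Phi(b)}+o(N^{-1/2}),
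\]
in agreement with \eqref{one}.

\subsection{Several defects}

By \eqref{Q} the scaled total mass $s=\sum X_i/\sqrt{\chi L}$ has density proportional to $s^{k-1}e^{-(s-b)^2/2}$. Given the total, the shares of the $k$ jams are uniform on the simplex. Neither this law nor the current \eqref{current} depends on where the defects are placed. At $b=0$, $s^2$ has the chi-square law with $k$ degrees of freedom, and
\[
\Psi_k(0)=\sqrt2\,\frac{\Gamma\big((k+1)/2\big)}{\Gamma(k/2)} ,
\]
where $\Gamma$ now denotes Euler's function.

As $b\to-\infty$ we have $\Psi_k(b)=|b|+O(1/|b|)$, which matches the free-flow current $J+v(\rho-\rho_c)$. As $b\to+\infty$, $\Psi_1$ has a Gaussian tail, whereas $\Psi_k(b)\sim(k-1)/b$ for $k\ge2$.

\section{Conclusion}

The solution found in \cite{S93,HS} for a deterministic bulk is also the critical scaling limit of the stationary state with a stochastic bulk. This includes random-sequential dynamics with a slow bond of any strength. The limit law is explicit in terms of the two numbers $J$ and $\Delta$, and it extends to several defects.

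Hinrichsen and Sandow proposed a different route, through a reduced algebra for $0<p<1$ whose consistency they left open. That route fails. Their relations include
\begin{gather*}
pA_1A_0=A_0,\qquad pA_1A_3=A_3,\qquad p(2-p)A_0A_3=(1-p)(A_1+A_2),\\
p(2-p)A_1A_2=(1-p)^2A_1+A_2,\qquad pA_1|V\rangle=|V\rangle,\qquad
\langle W|A_2=\tfrac{1-q}q\langle W| .
\end{gather*}
The first and third give $pA_1(A_1+A_2)=A_1+A_2$. Apply this to any vector in $\mathcal V=\ker(pA_1-1)$ and use the fourth relation. The result is that $A_2$ acts on $\mathcal V$ as the number $(1-p)/p$. The space $\mathcal V$ contains $|V\rangle$ and is invariant under all four generators. For $q\ne p$ the last relation forces $\langle W|$ to vanish on $\mathcal V$. All matrix products are then zero, in any representation.

Our result has definite limits. It is asymptotic and does not give the weight of an individual configuration. It concerns the critical window and macroscopically separated defects. We do not compute $J$ and $\Delta$ in closed form. For parallel dynamics we have verified \eqref{pin} only in the range stated in Sect.~2. An exact solution at finite $L$ remains open.

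\end{document}
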